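\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\allowdisplaybreaks
\def\qed{\hfill \rule{4pt}{7pt}}
\def\pf{\noindent {\it Proof.} }
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\I{\mathrm{i}}

\begin{document}

\begin{center}
{\bf ON THE EHRHART ROOTS OF HYPERSIMPLICES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{A{\scriptsize BSTRACT}.}
In this paper, we study the conjecture of Ohsugi and Shibata that, for $n\ge 2k$, the roots of the Ehrhart polynomial of the hypersimplex $\Delta_{k,n}$ lie in the strip $-n/k<\re t<0$. We prove it for $n=2k$ and every $k$, in a stronger form: all roots lie in the disc $|t+1|<1$. As $k$ grows, these roots become uniformly distributed on the boundary circle, so both sides of the strip are sharp. We also prove the conjectured lower bound whenever $n\ge 500k$, a linear condition in place of the quadratic one of Ohsugi and Shibata. The full conjecture is not settled here.

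\section{Introduction}

Let $1\le k<n$ be integers. The {\it hypersimplex} $\Delta_{k,n}$ is the polytope
\[
\Delta_{k,n}=\{x\in[0,1]^n\colon x_1+\cdots+x_n=k\}.
\]
It is the base polytope of the uniform matroid of rank $k$ on $n$ elements. As $\Delta_{k,n}$ and $\Delta_{n-k,n}$ are unimodularly equivalent, we always assume $n\ge 2k$. For positive integers $t$, the number of lattice points in $t\Delta_{k,n}$ is given by the {\it Ehrhart polynomial} $i(\Delta_{k,n},t)$. Katzman \cite{Kat} showed that
\begin{equation}\label{kat}
i(\Delta_{k,n},t)=\sum_{j=0}^{k-1}(-1)^j\binom nj\binom{(k-j)t-j+n-1}{n-1}.
\end{equation}

Ferroni \cite{Fer} proved that this polynomial has positive coefficients. His theorem was extended to slices of prisms by Ferroni and McGinnis \cite{FM}, to lattice path matroids by Ferroni, Morales and Panova \cite{FMP}, and to integral polypositroids by Li and Shao \cite{LS}. A real polynomial with positive leading coefficient has positive coefficients as soon as all its roots have negative real part, but not conversely. Thus the following conjecture asks for more than positivity.

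\begin{conj}[Ohsugi and Shibata \cite{OS}]\label{osc}
If $n\ge 2k$, then every root $t$ of $i(\Delta_{k,n},t)$ satisfies $-n/k<\re t<0$.
\end{conj}

The case $k=1$ is immediate, and the case $k=2$ is due to Matsui, Higashitani, Nagazawa, Ohsugi and Hibi \cite{Mat}. Ohsugi and Shibata \cite{OS} proved the case $k=3$. For $k\ge4$, they showed that $\re t>-n/k$ when $n\ge k^2+2k$, and that $\re t<1$ when $n\ge 6k^2-16k+13$. They also checked the conjecture by computer for $4\le k\le 10$ and $n\le k^2+2k$, and computed the roots numerically for $n=2k$ and $4\le k\le 75$.

The proofs in \cite{OS} show that the first term of \eqref{kat} outweighs all the others together. This fails when $n/k$ is bounded and $k$ is large. We treat two ranges in which the cancellation in \eqref{kat} has to be controlled.

\subsection{Central hypersimplices}

For $n=2k$, the strip in Conjecture \ref{osc} can be replaced by its inscribed disc.

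\begin{theo}\label{main}
For every $k\ge1$, all roots of $i(\Delta_{k,2k},t)$ satisfy $|t+1|<1$. In particular, Conjecture \ref{osc} holds whenever $n=2k$.
\end{theo}

For example, with $s=t+1$ we have
\[
i(\Delta_{4,8},t)=\frac{s}{315}\,(151s^6+70s^4+49s^2+45).
\]
Here the coefficients increase with the degree, so the Enestr\"om--Kakeya theorem applies. This is how $\Delta_{3,6}$ is handled in \cite{OS}. For general $k$, we instead write the polynomial as an integral, and rotate the path so that its phase becomes monotone.

\begin{coro}\label{equi}
As $k\to\infty$, the normalized counting measure of the roots of $i(\Delta_{k,2k},t)$ converges weakly to the uniform measure on the circle $|t+1|=1$. In particular, roots come arbitrarily close to both $0$ and $-2$.
\end{coro}

\subsection{The lower bound}

By Ehrhart reciprocity, every negative integer greater than $-n/k$ is a root of $i(\Delta_{k,n},t)$. So for $n\equiv1\pmod k$ there is a root at distance $1/k$ from the left side of the strip. We show that this side is never reached once $n/k$ exceeds an absolute constant, which we have not tried to optimize.

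\begin{theo}\label{left}
If $n\ge 500k$, then every root $t$ of $i(\Delta_{k,n},t)$ satisfies $\re t>-n/k$.
\end{theo}

These results fall short of Conjecture \ref{osc}. We do not prove the upper bound for $n>2k$, or the lower bound for $2k<n<500k$.

The rest of the paper has three sections. Section 2 collects the classical facts that we use. Section 3 contains the proofs of Theorem \ref{main} and Corollary \ref{equi}. In Section 4, we estimate a perturbed binomial sum and deduce Theorem \ref{left}.

\section{Preliminaries}

Let $f(z)=a_0+a_1z+\cdots+a_Nz^N$ with $a_0a_N\ne0$. The Enestr\"om--Kakeya theorem says that if $0<a_0<\cdots<a_N$, then all roots of $f$ satisfy $|z|<1$. Erd\H{o}s and Tur\'an \cite{ET} proved that, for any interval $I\subseteq[0,2\pi)$, the number of roots of $f$ with argument in $I$ differs from $N|I|/(2\pi)$ by at most
\begin{equation}\label{et}
16\left(N\log\frac{|a_0|+\cdots+|a_N|}{\sqrt{|a_0a_N|}}\right)^{1/2}.
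\end{equation}

We also use the monotone form of l'H\^opital's rule, see \cite{AVV}. Let $f,g$ be differentiable on $(0,\infty)$ with $f(0+)=g(0+)=0$ and $g'>0$. If $f'/g'$ is nondecreasing (respectively, nonincreasing), then so is $f/g$.

Put $S(L)=\int_0^L\theta^{-1/2}\sin\theta\,d\theta$. The arches of the integrand alternate in sign and decrease in area. Hence $S(L)\ge0$ for all $L\ge 0$, and
\begin{equation}\label{fres}
S(L)\ge S(2\pi)=\sqrt{2\pi}\int_0^2\sin\frac{\pi u^2}{2}\,du>0.34\sqrt{2\pi}\qquad(L\ge\pi).
\end{equation}
The Fresnel integral appearing here equals $0.3434\ldots$, see \cite[Table 7.7]{AS}.

Finally, let $K(v)=\frac12\{v\}(1-\{v\})$, where $\{v\}$ is the fractional part of $v$. Then $0\le K\le\frac18$. The error in the trapezoidal rule is
\begin{equation}\label{trap}
\frac{f(0)+f(N)}2+\sum_{l=1}^{N-1}f(l)-\int_0^Nf(v)\,dv=\int_0^NK(v)f''(v)\,dv.
\end{equation}

\begin{lem}\label{sinh}
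For $\re a>0$, we have
\[
\int_0^\infty K(v)\,\frac{d^2}{dv^2}\log(v^2+a^2)\,dv=\log(1-e^{-2\pi a}).
\]
\end{lem}

\pf Both sides are holomorphic in $a$, so we may take $a>0$. Apply \eqref{trap} to $f(v)=\log(v^2+a^2)$. By Stirling's formula and the product formula for $\sinh$, the trapezoidal sum is $2N\log N-2N+\log(2\sinh\pi a)+o(1)$. The integral of $f$ over $[0,N]$ is $2N\log N-2N+\pi a+o(1)$. Now let $N\to\infty$. \qed

\section{Proof of Theorem \ref{main}}

We first convert \eqref{kat} into an integral by the N\"orlund--Rice method, see \cite{FS}.

\begin{lem}\label{rice}
We have $i(\Delta_{k,2k},t)=sA_k(s^2)$, where $s=t+1$ and
\begin{equation}\label{Ak}
A_k(z)=\frac{2k}{\pi}\int_0^\infty\prod_{l=1}^{k-1}\frac{l^2+zy^2}{l^2+y^2}\cdot\frac{dy}{k^2+y^2}.
\end{equation}
\end{lem}

\pf Let $P(w)=\prod_{l=1}^{k-1}(s^2w^2-l^2)$ and $Q(w)=\prod_{l=1}^k(w^2-l^2)$. For $w=k-j$ with $0\le j<k$, we have
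\[
\binom{(k-j)t-j+2k-1}{2k-1}=\frac{wsP(w)}{(2k-1)!}\quad\text{and}\quad(-1)^j\binom{2k}{j}=\frac{(2k)!}{wQ'(w)}.
\]
So \eqref{kat} equals $2ks$ times the sum of the residues of $P/Q$ in the right half-plane. Since $P/Q=O(|w|^{-2})$, this sum of residues is
\[
-\frac1{2\pi}\int_{-\infty}^\infty\frac{P(\I y)}{Q(\I y)}\,dy=\frac{A_k(s^2)}{2k},
\]
as claimed. \qed

Thus $A_k$ has degree $k-1$, its coefficients are positive, and $A_k(1)=1$. Let $B_k(z)=z^{k-1}A_k(1/z)$. We must show that $B_k$ has no root in $|z|\le1$. The substitution $y=k/x$ gives
\begin{equation}\label{Bk}
B_k(z)=\frac2\pi\int_0^\infty\prod_{l=1}^{k-1}\frac{1+z(lx/k)^2}{1+(lx/k)^2}\cdot\frac{dx}{1+x^2}.
\end{equation}

Fix $0<\alpha\le\pi/2$ and let $c=\cos\alpha\ge0$. For $x\ge0$, define
\[
\omega(x)=\arg(1+e^{\I\alpha}x^2),\qquad D(x)=|1+e^{\I\alpha}x^2|^2=1+2cx^2+x^4.
\]
Then $\omega'(x)=2x\sin\alpha/D(x)$, and $\omega$ increases from $0$ to $\alpha$.

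The integrand in \eqref{Bk} is $O(|x|^{-2})$ and has only imaginary poles. So we may replace the path by the ray of argument $-\alpha/2$. For $z=e^{2\I\alpha}$, every factor of the product has modulus one on this ray, and we obtain
\begin{equation}\label{rot}
e^{\I\alpha/2}B_k(e^{2\I\alpha})=\frac2\pi\int_0^\infty\frac{e^{\I\Psi(x)}}{\sqrt{D(x)}}\,dx,\qquad
\Psi(x)=2\sum_{l=1}^{k-1}\omega(lx/k)+\omega(x).
\end{equation}

We shall prove that the imaginary part of \eqref{rot} is positive. The phase $\Psi$ is a trapezoidal approximation to $2k\Omega$, where
\[
\Omega(x)=\frac1x\int_0^x\omega(\xi)\,d\xi.
\]
The next lemma treats the phase $2k\Omega$. It rests on the positivity of sine integrals with a monotone density, an idea that goes back to P\'olya \cite{Pol}.

\begin{lem}\label{model}
If $2k\alpha\ge\pi$, then
\[
\int_0^\infty\frac{\sin(2k\Omega(x))}{\sqrt{D(x)}}\,dx>\frac{0.34}{\sqrt k}.
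\]
\end{lem}

\pf Let $\Phi(x)=\int_0^x\xi^2D(\xi)^{-1}d\xi$. Then
\begin{equation}\label{Om}
x^2\Omega'(x)=\int_0^x\xi\omega'(\xi)\,d\xi=2\sin\alpha\cdot\Phi(x),
\end{equation}
so $\Omega$ increases from $0$ to $\alpha$. We claim that $H=(\Omega')^2D/\Omega$ is nondecreasing.

Since $D=(1+cx^2)^2+x^4\sin^2\alpha$, the quotient of the derivatives of $\Phi(x)$ and $x^3/(1+cx^2)$ is
\[
\frac{1}{3+cx^2}\left(1+\Big(\frac{x^2\sin\alpha}{1+cx^2}\Big)^2\right)^{-1},
\]
which is nonincreasing. By the monotone l'H\^opital rule, $(1+cx^2)\Phi(x)/x^3$ is nonincreasing. Next, \eqref{Om} gives
\[
\frac{((\Omega')^2D)'}{\Omega'}=2\Omega''D+\Omega'D'=4\sin\alpha\left(1-\frac{2(1+cx^2)\Phi(x)}{x^3}\right).
\]
This function is nondecreasing, and a second use of the rule proves the claim.

We have $H(0+)=\frac43\sin\alpha>0$. From $\Phi(\infty)=\pi/(4\cos\frac\alpha2)$, we get
\[
H(\infty)=\frac{\pi^2\sin^2\frac\alpha2}{\alpha}\le\pi,
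\]
because $1-\cos\alpha\le2\alpha/\pi$ on $[0,\pi/2]$. Take $\theta=2k\Omega(x)$ as the variable of integration. The integral in the lemma becomes
\[
\frac1{\sqrt{2k}}\int_0^{2k\alpha}H^{-1/2}\,dS(\theta).
\]
As $S\ge0$ and $H^{-1/2}$ is nonincreasing, integration by parts shows that this is at least $S(2k\alpha)/\sqrt{2\pi k}$. The lemma now follows from \eqref{fres}. \qed

\begin{lem}\label{error}
We have
\[
\int_0^\infty\frac{|\Psi(x)-2k\Omega(x)|}{\sqrt{D(x)}}\,dx<\frac{0.8}{k}.
\]
\end{lem}

\pf Fix $x>0$, and put $a=(k/x)e^{-\I\alpha/2}$ and
\[
f(v)=\omega(vx/k)=\alpha+\im\log(v^2+a^2).
\]
By \eqref{trap} and Lemma \ref{sinh}, we have $\Psi(x)-2k\Omega(x)=E_1(x)-E_2(x)$, where
\[
E_1(x)=2\im\log(1-e^{-2\pi a}),\qquad E_2(x)=2\int_k^\infty K(v)f''(v)\,dv.
\]

We begin with $E_1$. Let $p=\cos\frac\alpha2$ and $q=\sin\frac\alpha2$, so that $q\le p$ and $p^2\ge\frac12$. By the Cauchy--Schwarz inequality,
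\[
\left(\int_0^\infty e^{-p\tau}|\sin q\tau|\,d\tau\right)^2\le\frac1p\cdot\frac{2q^2}{p(p^2+4q^2)}\le\frac45.
\]
Expand the logarithm, use $\sqrt{D(x)}\ge x^2$, and substitute $y=k/x$. This yields
\begin{align*}
\int_0^\infty\frac{|E_1(x)|}{\sqrt{D(x)}}\,dx
&\le\frac2k\sum_{j\ge1}\frac1j\int_0^\infty e^{-2\pi jpy}|\sin(2\pi jqy)|\,dy\\
&\le\frac{\pi}{6k}\sqrt{\frac45}<\frac{0.47}k.
\end{align*}

We turn to $E_2$. Since $D(x)/x$ is convex, $\omega'$ is unimodal, and it tends to $0$ at infinity. So on $[k,\infty)$ the positive part and the negative part of $f''$ each have integral at most $\sup_{v\ge k}f'(v)$. As $0\le K\le\frac18$, it follows that
\[
|E_2(x)|\le\frac{x}{4k}\sup_{\xi\ge x}\omega'(\xi).
\]
Now $\omega'(\xi)\le2\xi/(1+\xi^4)$. The latter function is less than $6/5$, and it decreases for $\xi\ge1$. Therefore
\[
\int_0^\infty\frac{|E_2(x)|}{\sqrt{D(x)}}\,dx
\le\frac1{4k}\left(\int_0^1\frac{6x}5\,dx+\int_1^\infty\frac{2x^3\,dx}{(1+x^4)^{3/2}}\right)
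=\frac1{4k}\left(\frac35+\frac1{\sqrt2}\right)<\frac{0.33}k.
\]
Adding the two estimates proves the lemma. \qed

We can now put these estimates together.

\noindent{\it Proof of Theorem \ref{main}}. From \eqref{kat} we compute $A_1=1$ and
\begin{align*}
3A_2&=2z+1,\\
20A_3&=11z^2+5z+4,\\
315A_4&=151z^3+70z^2+49z+45,\\
36288A_5&=15619z^4+7350z^3+5187z^2+4100z+4032.
\end{align*}
So the Enestr\"om--Kakeya theorem settles the cases $k\le5$.

Let $k\ge6$. We claim that
\begin{equation}\label{pos}
\im\big(e^{\I\alpha/2}B_k(e^{2\I\alpha})\big)>0\qquad(0<\alpha\le\pi/2).
\end{equation}
There are two cases.

Case 1. $2k\alpha\le\pi$. Then $0<\Psi(x)<\pi$ for all $x>0$, and \eqref{pos} follows from \eqref{rot}.

Case 2. $2k\alpha>\pi$. By Lemma \ref{model} and Lemma \ref{error},
\[
\int_0^\infty\frac{\sin\Psi(x)}{\sqrt{D(x)}}\,dx>\frac{0.34\sqrt k-0.8}{k}>0,
\]
since $0.34\sqrt6>0.83$. Again \eqref{pos} follows from \eqref{rot}.

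By \eqref{pos} and $B_k(1)=1$, the polynomial $B_k$ takes no value in $(-\infty,0]$ on the upper half of the unit circle. Its coefficients are real, so the same holds on the whole circle. The argument principle shows that $B_k$ has no root in $|z|\le1$. Hence all roots of $A_k$ lie in $|z|<1$, and Lemma \ref{rice} finishes the proof. \qed

\noindent{\it Proof of Corollary \ref{equi}}. By \eqref{Ak},
\[
A_k(0)=\frac2{\pi k}\int_0^\infty\prod_{l=1}^k\Big(1+\frac{y^2}{l^2}\Big)^{-1}dy\ge\frac2{\pi k}\int_0^\infty\frac{\pi y}{\sinh\pi y}\,dy=\frac1{2k}.
\]
The coefficients of $A_k$ are positive and sum to $1$. By Theorem \ref{main}, its leading coefficient is at least $A_k(0)$. Applying \eqref{et} to $A_k(s^2)$, we see that the arguments of its $2k-2$ roots become uniformly distributed.

The moduli of these roots are less than $1$, and their product is at least $1/(2k)$. So for $0<\varepsilon<1$, at most $\varepsilon^{-1}\log(2k)$ of them are less than $1-\varepsilon$. This proves the corollary. \qed

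\section{The lower bound}

The lemma below bounds an alternating binomial sum away from zero when its weights are close to a geometric sequence. Its proof is a complex version of Cram\'er's exponential tilting.

\begin{lem}\label{tilt}
Let $n$ be a positive integer and $0<R\le n$. Suppose that $h$ is holomorphic near the disc $|w|\le R$, that $h(0)=0$ and $|h''|\le1/R$ on this disc, and that
\[
J:=n|e^{h'(0)}|\le10^{-5}R.
\]
Then, with $N=\lfloor R/100\rfloor$, we have
\[
\left|\sum_{j=0}^{N}(-1)^j\binom nje^{h(j)}\right|\ge\frac12e^{-R/100}.
\]
\end{lem}

\pf Denote the sum by $Z$. On the disc we have $|h'(w)-h'(0)|\le1$. Hence $|e^{h'(w)}|\le eJ/n$ and $|e^{h(j)}|\le(eJ/n)^j$. If $J\le1/10$, then $|Z-1|\le e^{eJ}-1<\frac12$. So assume that $J>1/10$, which forces $R>10^4$.

The map $w\mapsto-ne^{h'(w)}/(1-e^{h'(w)})$ sends the disc $|w|\le3J$ into itself, so it has a fixed point $\mu$ there. Put $\varepsilon=e^{h'(\mu)}$ and $p=\mu/n=-\varepsilon/(1-\varepsilon)$, and define
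\[
P_j=\binom njp^j(1-p)^{n-j},\qquad G(w)=\exp\big(h(w)-h(\mu)-h'(\mu)(w-\mu)\big).
\]
Then
\[
Z=(1-\varepsilon)^ne^{h(\mu)-\mu h'(\mu)}\sum_{j=0}^NP_jG(j).
\]
We have $|1-\varepsilon|^n\ge e^{-3J}$ and $|h(\mu)-\mu h'(\mu)|\le|\mu|^2/(2R)\le J$. So the factor in front of the sum has modulus at least $e^{-4J}\ge e^{-R/100}$. It remains to show that
\begin{equation}\label{goal}
\left|\sum_{j=0}^NP_jG(j)-1\right|\le\frac12.
\end{equation}

Write $G(w)=\sum_{l\ge0}g_l(w-\mu)^l$, and let $G_N$ be the sum of the terms with $l\le N$. Note that $g_0=1$, $g_1=0$ and $|G(w)|\le\exp(|w-\mu|^2/(2R))$. Cauchy's estimate on the circle of radius $\sqrt{lR}$ about $\mu$ gives
\begin{equation}\label{gl}
|g_l|\le\Big(\frac{e}{lR}\Big)^{l/2}\le\frac1{l!}\qquad(1\le l\le N).
\end{equation}

The moments $M_l=\sum_{j=0}^nP_j(j-\mu)^l$ have the exponential generating function $(1+p(e^u-1))^ne^{-\mu u}$. For $|u|\le1$, its logarithm has modulus at most
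\[
|\mu|\,|e^u-1-u|+n|p(e^u-1)|^2\le|\mu|(e-2+4|p|)|u|^2\le3J|u|^2.
\]
For $1\le l\le N$, apply Cauchy's estimate on the circle $|u|=10\sqrt{l/R}\le1$. Together with \eqref{gl}, it gives
\[
|g_lM_l|\le\frac{l!}{l^l}\Big(\frac{e^{0.503}}{10}\Big)^l\le5^{-l}.
\]
Consequently,
\begin{equation}\label{one}
\left|\sum_{j=0}^nP_jG_N(j)-1\right|\le\sum_{l\ge2}5^{-l}=\frac1{20}.
\end{equation}

For $0\le j\le N$, we have $|j-\mu|\le R/50$. Cauchy's estimate on the circle of radius $R/25$ about $\mu$ yields $|G(j)-G_N(j)|\le e^{R/1250}2^{-N}\le2e^{-R/200}$. Since $\sum_j|P_j|\le(1+2|p|)^n\le e^{6J}$, we get
\begin{equation}\label{two}
\sum_{j=0}^N|P_j|\,|G(j)-G_N(j)|\le2e^{6J-R/200}.
\end{equation}

For $j>N$, we have $|j-\mu|\le2j$, so $|G_N(j)|\le e^{2j}$ by \eqref{gl}. Moreover, $|P_j|\le e^{3J}(3eJ/j)^j$ and $3e^3J/j<1/e$. Thus
\begin{equation}\label{three}
\sum_{j>N}|P_jG_N(j)|\le2e^{3J-R/100}.
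\end{equation}
As $R>10^4$, the right sides of \eqref{two} and \eqref{three} are both less than $2e^{-49}$. Together with \eqref{one}, this proves \eqref{goal}. \qed

From now on, assume that $k\ge2$ and $n\ge500k$. Put $m=n-k$ and $r=m/k\ge499$. A number $t$ with $\re t\le-n/k$ can be written as $t=-(n+x)/k$ with $\re x\ge0$. Then \eqref{kat} becomes
\begin{equation}\label{fact}
(-1)^{n-1}i(\Delta_{k,n},t)=\binom{x+n-1}{n-1}\sum_{j=0}^{k-1}(-1)^j\binom njT(j),
\end{equation}
where
\[
T(w)=\prod_{l=1}^{n-1}(1-c_lw),\qquad c_l=\frac{x+m}{k(x+l)}.
\]
The binomial coefficient in front of the sum is nonzero. Define
\[
X=\min\{m,|x+1|\}\ge1,\qquad R=\frac{X}{72r^2}.
\]
Note that $R<k$, and that $X\ge|x|$ whenever $X<m$. We shall use the elementary inequality
\begin{equation}\label{half}
\re\frac1{x+a}\ge\frac1{2a}\qquad(a\ge|x|,\ a>0).
\end{equation}

\begin{lem}\label{hyp}
The function $h(w)=\sum_{l=1}^{n-1}\log(1-c_lw)$ satisfies the hypotheses of Lemma \ref{tilt}.
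\end{lem}

\pf We have $|x+l|\ge\max\{X,l\}$, $|m-l|\le m$ and $\max\{X,l\}\le2m$. Hence
\[
|c_l|=\frac1k\left|1+\frac{m-l}{x+l}\right|\le\frac{3r}{\max\{X,l\}},\qquad\text{and so}\qquad\sum_l|c_l|^2\le\frac{18r^2}X.
\]
For $|w|\le R$, this gives $|c_lw|\le\frac12$ and $|h''(w)|\le72r^2/X=1/R$.

Next, $-\re h'(0)=\sum_l\re c_l$. Every $\re c_l$ is nonnegative, and $\re c_l\ge1/k$ for $l\le m$. Thus $-\re h'(0)\ge r$. If $m>4X$, then \eqref{half} gives $\re c_l\ge1/k+r/(4l)$ for $X\le l\le m/2$, and therefore
\[
-\re h'(0)\ge r+\frac r4\log\frac m{4X}.
\]
In either case $|e^{h'(0)}|\le4Xe^{-r}/m$. It follows that $J\le8Xe^{-r}=576r^2e^{-r}R\le10^{-5}R$. \qed

The remaining terms of \eqref{fact} are bounded in absolute value. As in Ohsugi and Shibata \cite{OS}, we compare the numerator and the denominator of $T(j)$ factor by factor after a rearrangement.

\begin{lem}\label{tail}
We have
\[
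\sum_{R/100<j<k}\binom nj|T(j)|\le\frac1{25}e^{-R/100}.
\]
\end{lem}

\pf Fix $j$ in this range and let $\theta=j/k$, so that $\theta m=jr$. Then
\[
T(j)=\prod_{l=1}^{n-1}\frac{(1-\theta)x+l-jr}{x+l}.
\]
Put $N_1=\lfloor jr\rfloor$, $N_2=n-1-N_1$ and $q=\min\{N_1,N_2\}$. In a suitable order, the numbers $|l-jr|$ are bounded by $1,\ldots,N_1,1,\ldots,N_2$. The $l$-th smallest member of this list is $b_l=\max\{\lceil l/2\rceil,l-q\}$. Since $\re x\ge0$, we obtain
\begin{equation}\label{fac}
|T(j)|\le\prod_{l=1}^{n-1}\rho_l,\qquad\rho_l:=\frac{|(1-\theta)x+b_l|}{|x+l|}\le\max\Big\{1-\theta,\frac{b_l}l\Big\}\le1.
\end{equation}
We distinguish two cases.

Case 1. $\theta\le3/4$. Then $jr/4\le q\le jr$. For $2\le l<n$, we have $\lceil l/2\rceil/l\le2/3$ and $q/l\ge\theta/8$, so $\rho_l\le1-\theta/8$. As $n-2\ge m$, this gives
\begin{equation}\label{b1}
|T(j)|\le e^{-jr/8}.
\end{equation}

Let $L=2\max\{X,jr\}$, and suppose for the moment that $2L\le n$. Then $X<m$, and for $l\ge L$ we have $b_l=l-q\ge l/2\ge|x|$. By \eqref{half},
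\[
\rho_l\le\frac{|x+l-q|}{|x+l|}=\exp\left(-\int_{l-q}^l\re\frac{1}{x+a}\,da\right)\le e^{-q/(2l)}.
\]
Taking the product over $L\le l<n$, we find $|T(j)|\le(2L/n)^{q/2}$. So, whether or not $2L\le n$,
\begin{equation}\label{b2}
|T(j)|\le\min\{1,2L/n\}^{jr/8}.
\end{equation}

The geometric mean of \eqref{b1} and \eqref{b2} shows that $|T(j)|\le(2Le^{-r/16}/n)^j$. The assumption $j>R/100$ implies $L/j\le14400r^2$. Using $\binom nj\le(en/j)^j$ and $r\ge499$, we arrive at
\[
\binom nj|T(j)|\le\big(28800\,e\,r^2e^{-r/16}\big)^j\le10^{-3j}.
\]
Hence the terms in Case 1 sum to at most $\frac1{50}e^{-R/100}$.

Case 2. $\theta>3/4$. Then $1-\theta\le b_l/(2l)$, so
\[
\rho_l\le\frac{b_l}l\cdot\frac{|x/2+l|}{|x+l|}.
\]
The last quotient is at most $1$, and it is at most $\sqrt{5/8}$ when $l\le|x|$. At least $X-2$ of the indices $l$ satisfy $l\le|x|$. Since $\prod_lb_l=N_1!\,N_2!$, it follows from \eqref{fac} that
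\[
|T(j)|\le2e^{-X/5}\binom{n-1}{N_2}^{-1}.
\]
We have $N_2<k+m/4$ and $n-N_2>3m/4$, so $\binom{n-1}{b}\le\frac12\binom{n-1}{b+1}$ for $0\le b<N_2$. Moreover, $N_2-j\ge(k-j)r$ and $\binom nj\le2\binom{n-1}j$. Therefore
\[
\binom nj|T(j)|\le4e^{-X/5}\,2^{-(k-j)r}.
\]
Thus the terms in Case 2 sum to at most $2^{3-r}e^{-X/5}\le\frac1{50}e^{-R/100}$. \qed

\noindent{\it Proof of Theorem \ref{left}}. For $k=1$, the roots are $-1,\ldots,-(n-1)$. Let $k\ge2$ and $\re t\le-n/k$. By Lemmas \ref{tilt}, \ref{hyp} and \ref{tail}, the sum in \eqref{fact} has modulus at least
\[
\Big(\frac12-\frac1{25}\Big)e^{-R/100}>0.
\]
Hence $i(\Delta_{k,n},t)\ne0$. \qed

\end{document}
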